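# A short proof of the Popa–Vaes unique Cartan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa and Vaes proved that $L^\infty(X)\rtimes\Gamma$ has a unique Cartan subalgebra for every free ergodic probability measure preserving action of a finite product of weakly amenable, nonamenable, bi-exact groups. We give a short, complete proof. The hard step in the earlier proofs is the relative weak compactness theorem. We derive it from one identity and the Powers–Størmer inequality, starting from an arbitrary completely bounded approximate identity. We also recover the full Popa–Vaes dichotomy for normalizers.

## 1. Introduction

A countable group $\Gamma$ is *weakly amenable* if there are finitely supported functions $f_n\to1$ pointwise whose multipliers $m_n:\lambda_g\mapsto f_n(g)\lambda_g$ on $L\Gamma$ satisfy $C:=\sup_n\|m_n\|_{cb}<\infty$. It is *bi-exact* if it is exact and there is a map $\mu:\Gamma\to\operatorname{Prob}(\Gamma)$ with
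$$\lim_{k\to\infty}\|\mu(gkh)-g\cdot\mu(k)\|_1=0\qquad(g,h\in\Gamma).\tag{1}$$

**Theorem A** ([PV2, Theorem 1.1]). *Let $\Gamma=\Gamma_1\times\dots\times\Gamma_d$, $d\ge1$, where each $\Gamma_i$ is weakly amenable, nonamenable and bi-exact. For every free ergodic probability measure preserving action $\Gamma\curvearrowright X$, the algebra $L^\infty(X)$ is the unique Cartan subalgebra of $L^\infty(X)\rtimes\Gamma$ up to unitary conjugacy.*

As in [PV2], each $\Gamma_i$ may in particular be any of the following nonamenable groups.

* A non-elementary hyperbolic group. These are bi-exact [O1] and weakly amenable [O3].
* A lattice in a connected noncompact rank one simple Lie group with finite center. These are weakly amenable [CH]. They are measure equivalent to cocompact lattices, which are hyperbolic, so they are bi-exact [Sa].
* A nonabelian limit group. These are hyperbolic relative to abelian subgroups [Da], hence bi-exact [O2, Proposition 12]. They embed in $\mathrm{SL}_2$ of an ultrapower of $\mathbb Q$, hence are weakly amenable [KL, Theorem 1.11].

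We also prove the technical theorem from which all the main results of [PV2] are deduced. Given a family $\mathcal G$ of subgroups containing $\{e\}$, call a subset of $\Gamma$ *small* if it lies in a finite union of sets $g\Sigma h$ with $\Sigma\in\mathcal G$.

**Theorem B** ([PV2, Theorem 3.1]). *Let $\Gamma$ be weakly amenable. Suppose there is $\mu:\Gamma\to\operatorname{Prob}(\Gamma)$ such that $\{k:\|\mu(gkh)-g\cdot\mu(k)\|_1>\varepsilon\}$ is small for all $g,h\in\Gamma$ and $\varepsilon>0$. Let $M=B\rtimes\Gamma$ for a trace preserving action on a tracial von Neumann algebra $B$. Let $q\in M$ be a projection and let $A\subset qMq$ be amenable relative to $B$. Then $\mathcal N_{qMq}(A)''$ is amenable relative to $B$, or $A\prec_MB\rtimes\Sigma$ for some $\Sigma\in\mathcal G$.*

### Previous proofs

Weak compactness was introduced by Ozawa and Popa [OP1]. Ozawa [O4] derived it from the weak\* completely bounded approximation property. Popa and Vaes proved the relative version needed for arbitrary actions [PV1, Theorem 5.1]. In [PV2] they quoted it and combined it with bi-exactness, extending the results of Chifan and Sinclair [CS] on profinite actions.

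The bi-exactness half was later streamlined and generalized by Boutonnet and Carderi [BC] and by Boutonnet, Ioana and Peterson [BIP]. Brothier, Deprez and Vaes [BDV] extended the whole argument to locally compact groups.

Every proof of Theorem A that I know obtains weak compactness by Ozawa's extremal argument; see [BDV, Section 2, Steps 1–3]. That argument has four stages:

1. Introduce an auxiliary norm on a class of "adapted" maps, and choose an approximate identity minimizing it.
2. Use minimality and the parallelogram law to obtain asymptotically invariant functionals.
3. Make them positive by polar decomposition.
4. Extract and renormalize their normal parts.

### What is new

The theorems are due to Popa and Vaes. The new ingredients are Lemma 1 and identity (6), which replace all four stages.

We never prove that the functionals coming from the multipliers are asymptotically invariant. Instead, (6) shows that a single positive functional overlaps each of its translates by a fixed amount. This already forces an invariant state to exist. Positivity is automatic, and the other required properties all follow from absolute continuity.

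The proof also needs no reduction to the trivial action. For Theorem A, weak amenability is used only once. One vector serves all the factors $\Gamma_i$, so no result on intertwining into intersections is needed.

Sections 3–5 prove Theorem A, using the standard facts of Section 2 and no result of [PV1], [PV2] or [O4]. Section 6 is needed only for Theorem B.

Several ideas are borrowed, and are proved again here.

* The algebra $D$ and the maps $\Phi_n$ of Section 4 are the discrete case of the construction in [BDV], which adapts [PV1].
* Factorizing completely bounded maps in this context comes from [O4]. Passing to the standard form comes from [PV1].
* Lemma 3 is a version of [OP2, Lemma 3.3]. The rest of Section 5 is in the spirit of [BC, BIP].
* Section 6 adapts [PV2, Section 3.4].

## 2. Standard facts

**(F1) Standard form** [Ta, Section IX.1]. A von Neumann algebra $R$ has a standard bimodule $L^2(R)$. Each $\psi\in R_*^+$ has a canonical vector $\psi^{1/2}$, which implements $\psi$ for both the left and the right action. The Powers–Størmer inequality says
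$$\|\psi_1^{1/2}-\psi_2^{1/2}\|^2\le\|\psi_1-\psi_2\|.$$
There is a unitary representation $\alpha\mapsto U_\alpha$ of $\operatorname{Aut}(R)$ with
$$U_\alpha\psi^{1/2}=(\psi\circ\alpha^{-1})^{1/2},\qquad U_\alpha(x\xi y)=\alpha(x)(U_\alpha\xi)\alpha(y),\qquad U_{\operatorname{Ad}v}\xi=v\xi v^*.$$

**(F2) Factorization** [BO, Theorem B.7]. A completely bounded map from a C\*-algebra to the operators on a Hilbert space has the form $W^*\pi(\cdot)V$, with $\pi$ a $*$-representation and $V,W$ bounded.

**(F3) Relative amenability** [OP1, Theorem 2.1]. A subalgebra $A\subset qMq$ is *amenable relative to $B$* if $q\langle M,e_B\rangle q$ has an $A$-central positive functional equal to $\tau$ on $qMq$. For $q=1$, this is equivalent to the existence of a net of unit vectors $\eta_j\in L^2\langle M,e_B\rangle$ with
$$\langle x\eta_j,\eta_j\rangle\to\tau(x)\quad(x\in M),\qquad\|a\eta_j-\eta_ja\|\to0\quad(a\in A).$$
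An abelian $A$ always has such a net: take $(\sum_ip_ie_Bp_i)^{1/2}$, where $(p_i)$ runs over the finite partitions of unity by projections in $A$.

**(F4) Intertwining** [P2, Section 2], [P1, Theorem A.1]. One has $A\not\prec_MQ$ if and only if some net $a_j\in\mathcal U(A)$ satisfies $\|E_Q(xa_jy)\|_2\to0$ for all $x,y\in M$. If $A,B$ are Cartan subalgebras of a II$_1$ factor $M$ and $A\prec_MB$, they are unitarily conjugate.

## 3. A criterion for invariant states

Functionals and automorphisms of a C\*-algebra are extended normally to its bidual.

**Lemma 1.** *Let a group $G$ act on a unital C\*-algebra $D$ by automorphisms $\sigma_v$, preserving a unital C\*-subalgebra $D_0$ and a state $\varphi$ on $D_0$. Let $\omega$ be a positive functional on $D$. Suppose that for every $v\in G$, the state $\varphi$ has an extension $F_v\in D^*$ with*
$$|F_v(X)|^2\le\omega(X^*X),\qquad|F_v(X)|^2\le\omega(\sigma_v(XX^*))\qquad(X\in D).\tag{2}$$
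*Then $D$ has a $G$-invariant state $\Omega$ such that $\Omega(Y)=0$ for every positive $Y\in D_0^{**}$ with $\varphi(Y)=0$.*

*Proof.* By Kaplansky density, (2) holds on $D^{**}$. Let $s\in D_0^{**}\subset D^{**}$ be the support of $\varphi$. It is $G$-invariant, so $G$ acts on $R=sD^{**}s$. Restrict $\omega$ to $R$.

For every projection $p\in R$ we have $F_v(p)+F_v(s-p)=\varphi(s)=1$. Hence
$$\omega(p)+\omega(\sigma_v(s-p))\ge|F_v(p)|^2+|F_v(s-p)|^2\ge\tfrac12 .$$
The hermitian functional $\omega\circ\sigma_v-\omega$ on $R$ vanishes at the unit $s$. Taking $p$ to be the support of its positive part gives
$$\|\omega\circ\sigma_v-\omega\|=2\bigl(\omega(\sigma_v(p))-\omega(p)\bigr)\le2\omega(s)-1 .$$
Put $\xi=\omega^{1/2}\in L^2(R)$, so that $\|\xi\|^2=\omega(s)$. The Powers–Størmer inequality gives
$$\operatorname{Re}\langle U_{\sigma_v}\xi,\xi\rangle\ge\tfrac12\qquad(v\in G).$$
The unique vector $\xi_0$ of least norm in the closed convex hull of the orbit of $\xi$ is $G$-invariant. It is nonzero because $\operatorname{Re}\langle\xi_0,\xi\rangle\ge\frac12$. So
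$$\Omega(X)=\langle sXs\,\xi_0,\xi_0\rangle/\|\xi_0\|^2$$
is an invariant state. If $Y\in D_0^{**}$ is positive and $\varphi(Y)=0$, then $sYs=0$, so $\Omega(Y)=0$. ∎

## 4. Relative weak compactness

Let $\Gamma$ be weakly amenable and let $M=B\rtimes\Gamma$ be a tracial crossed product. Put $M_0=\operatorname{span}\{bu_g:b\in B,\ g\in\Gamma\}$. Fix

* a unital von Neumann subalgebra $A\subset M$ that is amenable relative to $B$;
* a group $G$ with $\mathcal U(A)\subset G\subset\mathcal N_M(A)$;
* a nonzero projection $z\in G'\cap M$.

For Theorem A we will take $G=\mathcal N_M(A)$ and $z=1$.

**The algebra $D$.** For $x\in M$, let $\bar x=JxJ$ be right multiplication by $x^*$ on $L^2M$. The unitaries $u_g$ normalize $N=(B\cup\bar A)''\subset\mathbb B(L^2M)$. Let
$$D=N\rtimes\Gamma=\{N\otimes1,\ u_g\otimes\lambda_g:g\in\Gamma\}''\subset\mathbb B(L^2M)\mathbin{\bar\otimes}L\Gamma .$$
It contains $M$ through the normal embedding $\Delta(bu_g)=bu_g\otimes\lambda_g$. The elements $\Delta(x)(\bar a\otimes1)$, with $x\in M$ and $a\in A$, span a weakly dense $*$-subalgebra of $D$. Let $D_0$ be its norm closure.

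The group $G$ acts on $D$ in two ways:
$$\beta_v=\operatorname{Ad}(\bar v\otimes1),\qquad\sigma_v=\operatorname{Ad}\Delta(v)\circ\beta_v .$$
Both actions preserve $D_0$. Each $\beta_v$ preserves $N\otimes 1$ and fixes $\Delta(M)$ pointwise.

**The bimodule $H$.** Let $H=L^2(D)$, viewed as an $M$-bimodule through $\Delta$. Let $E:D\to N$ be the canonical expectation. As for any discrete crossed product [Ta, Section X.1],
$$H=\bigoplus_{k\in\Gamma}H_k,\qquad NH_kN=H_k,\qquad u_gH_ku_h=H_{gkh},$$
where $H_e=L^2(N)$ is spanned by the vectors $(\psi\circ E)^{1/2}$, $\psi\in N_*^+$. A function $f\in\ell^\infty(\Gamma)$ acts on $H$ by multiplying $H_k$ by $f(k)$.

Put $w_v=U_{\beta_v}$. It commutes with both actions of $M$, because $\beta_v$ fixes $\Delta(M)$. It preserves $H_e$, because $\beta_v$ commutes with $E$. So it preserves every $H_k$ and commutes with $\ell^\infty(\Gamma)$.

**Proposition 2.** *There are a unital, not necessarily normal, representation of $\mathbb B(H)$ on a Hilbert space $K$ and a unit vector $\zeta\in K$ such that:*

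* **(a)** *the states $x\mapsto\langle x\zeta,\zeta\rangle$ and $x\mapsto\langle\zeta x,\zeta\rangle$ on $M$ are normal, and $z\zeta=\zeta$;*
* **(b)** *$w_v\zeta=v^*\zeta v$ for all $v\in G$;*
* **(c)** *$\|1_F\,a\zeta\|=\|1_F\,\zeta\|$ for all $a\in\mathcal U(A)$ and $F\subset\Gamma$.*

Here all operators on $H$, including left and right multiplications, act on $K$ through this representation.

*Proof.* **Step 1: an equivariant completely bounded map.** The formula
$$xe_By\mapsto\Delta(x)(y\otimes\delta_e)\tag{3}$$
identifies $L^2\langle M,e_B\rangle$ with $L^2M\otimes\ell^2\Gamma$. Left multiplication by $x$ becomes $\Delta(x)$, and right multiplication by $y^*$ becomes $\bar y\otimes1$. The vectors of (F3) therefore satisfy
$$\langle\Delta(x)(\bar a\otimes1)\eta_j,\eta_j\rangle\to\tau(xa^*)=\langle x\bar a\,1,1\rangle_{L^2M}.$$
The limit defines a state on $D_0$. Since $1\in L^2M$ is cyclic, its GNS representation is
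$$\Theta:D_0\to\mathbb B(L^2M),\qquad\Theta\bigl(\Delta(x)(\bar a\otimes1)\bigr)=x\bar a .$$

For $x=\sum_gx_gu_g\in M$, put $x^{(n)}=\sum_gf_n(g)x_gu_g\in M_0$. Then $\Delta(x^{(n)})=(\mathrm{id}\otimes m_n)\Delta(x)$, so $\|x^{(n)}\|\le C\|x\|$. Also $\|x^{(n)}-x\|_2\to0$.

Since $f_n$ has finite support, it defines a normal functional $\lambda_g\mapsto f_n(g)$ on $L\Gamma$. The normal slice map $\Phi_n=\mathrm{id}\otimes f_n:D\to\mathbb B(L^2M)$ satisfies
$$\Phi_n\circ\beta_v=\operatorname{Ad}\bar v\circ\Phi_n,\qquad\Phi_n\bigl(\Delta(x)(\bar a\otimes1)\bigr)=x^{(n)}\bar a .$$
The map $\mathrm{id}\otimes m_n$ preserves $D_0$, and the second formula says that $\Phi_n=\Theta\circ(\mathrm{id}\otimes m_n)$ on $D_0$. By normality and Kaplansky density, $\|\Phi_n\|_{cb}\le C$ on all of $D$.

Let $\Phi$ be a point-ultraweak cluster point of $(\Phi_n)$. It is completely bounded, and
$$\Phi|_{D_0}=\Theta,\qquad\Phi\circ\beta_v=\operatorname{Ad}\bar v\circ\Phi\quad(v\in G).\tag{4}$$

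**Step 2: an invariant state.** Let $\xi=z/\|z\|_2\in L^2M$, so that $v\bar v\xi=\xi$ for $v\in G$. Since $\Theta\circ\sigma_v=\operatorname{Ad}(v\bar v)\circ\Theta$, the state $\varphi=\langle\Theta(\cdot)\xi,\xi\rangle$ on $D_0$ is $\sigma$-invariant.

Write $\Phi=W^*\pi(\cdot)V$ by (F2), and define a positive functional on $D$ by
$$\omega(X)=\|W\|^2\langle\pi(X)V\xi,V\xi\rangle+\|V\|^2\langle\pi(X)W\xi,W\xi\rangle .$$
Then
$$\|\Phi(X)\xi\|^2\le\omega(X^*X),\qquad\|\Phi(X)^*\xi\|^2\le\omega(XX^*).\tag{5}$$

For $v\in G$ and $X\in D$, define
$$\boxed{\,F_v(X):=\bigl\langle\Phi(\Delta(v)X)\,\xi,\ v\xi\bigr\rangle=\bigl\langle\Phi(\sigma_v(X)\Delta(v))\,\bar v\xi,\ \xi\bigr\rangle .}\tag{6}$$
To check the equality, apply $\bar v$ to both vectors in the first inner product, and use (4) together with $\beta_v(\Delta(v)X)=\sigma_v(X)\Delta(v)$.

Since $\Phi=\Theta$ is multiplicative on $D_0$, the functional $F_v$ extends $\varphi$. Now apply the two estimates in (5) to the two expressions in (6), respectively. The unitary $\Delta(v)$ cancels in each, and we obtain exactly (2).

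Lemma 1 gives a $\sigma$-invariant state $\Omega$ on $D$. We apply its last assertion to three kinds of positive elements on which $\varphi$ vanishes:

* the central projection of $\Delta(M)^{**}$ that supports the singular functionals;
* the projection $\Delta(1-z)$;
* the elements $|\Delta(a)(\bar a\otimes1)-1|^2$, for $a\in\mathcal U(A)$.

Thus $\Omega\circ\Delta$ is normal, $\Omega(\Delta(z))=1$, and $\Omega(\Delta(a)(\bar a\otimes1))=1$ for $a\in\mathcal U(A)$.

**Step 3: the vector.** Choose a net of normal states $\psi_j$ on $D$ converging weak\* to $\Omega$. Then $\psi_j\circ\sigma_v-\psi_j\to0$ weakly in $D_*$. After passing to convex combinations (Day's argument), the convergence holds in norm for each $v\in G$. By (F1),
$$\|v\,(w_v\psi_j^{1/2})\,v^*-\psi_j^{1/2}\|\to0 .$$
Take a weak\* cluster point of the vector states of $\psi_j^{1/2}$ on $\mathbb B(H)$, and let $(K,\zeta)$ be its GNS space and vector. Then (b) holds.

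For $X\in D$ we have $\langle X\zeta,\zeta\rangle=\langle\zeta X,\zeta\rangle=\Omega(X)$. This gives (a). It also gives $a\zeta=(\bar a^*\otimes1)\zeta$ for $a\in\mathcal U(A)$. Left multiplication by the unitary $\bar a^*\otimes1\in N\otimes1$ commutes with $1_F$, so (c) follows. ∎

We will use (a) in the following form. For bounded nets in $M$,
$$\|x_j-x\|_2\to0\ \text{ and }\ \|y_j-y\|_2\to0\quad\Longrightarrow\quad\|x_j\zeta y_j-x\zeta y\|\to0 .\tag{7}$$

**Lemma 3.** *Let $\Sigma\le\Gamma$. Suppose a net $a_j\in\mathcal U(A)$ satisfies $\|E_{B\rtimes\Sigma}(xa_jzy)\|_2\to0$ for all $x,y\in M$. Then $1_{g\Sigma h}\,\zeta=0$ for all $g,h\in\Gamma$.*

*Proof.* Put $p=1_{g\Sigma h}$ and $Q=u_g(B\rtimes\Sigma)u_g^*$. For the left action of $M$ on $H$ we have $pxp=pE_Q(x)$. This is clear for $x=bu_k$, and follows for all $x\in M$ by normality. Hence it also holds on $K$.

For $a\in\mathcal U(A)$ put $\zeta_a=za^*pa\zeta$. For fixed $a$, (7) gives
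$$|\langle\zeta_a,\zeta_{a_j}\rangle|=|\langle p\,a_jza^*\,p\,a\zeta,\ a_j\zeta\rangle|\le\|E_Q(a_jza^*)\,a\zeta\|\to0 .$$
The bounded net $(\zeta_{a_j})$ lies in the closed span of the $\zeta_a$, so it tends weakly to $0$. But $\langle\zeta_{a_j},\zeta\rangle=\|pa_j\zeta\|^2=\|p\zeta\|^2$ by (c). So $p\zeta=0$. ∎

## 5. Proof of Theorem A

Let $B=L^\infty(X)$ and let $A\subset M=B\rtimes\Gamma$ be a Cartan subalgebra. The group $\Gamma$ is weakly amenable, as one sees by tensoring multipliers. By (F3), $A$ is amenable relative to $B$. Take $\zeta\in K$ from Proposition 2, with $G=\mathcal N_M(A)$ and $z=1$.

**Centrality.** Suppose $T\in\mathbb B(K)$ commutes with every $w_v$ and with the right action of $M_0$. We claim that
$$\langle T(x\zeta),\zeta\rangle=\langle T\zeta,x^*\zeta\rangle\qquad(x\in M).\tag{8}$$
For $\eta\in M\zeta M$, the equality $\langle T(\zeta y),\eta\rangle=\langle T\zeta,\eta y^*\rangle$ holds for $y\in M_0$, hence for all $y\in M$ by (7). For $v\in G$, apply $w_v$ to both vectors and use (b):
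$$\langle T(v\zeta),\zeta\rangle=\langle T(\zeta v),v^*\zeta v\rangle=\langle T\zeta,v^*\zeta\rangle .$$
The span of $G$ is a weakly dense $*$-subalgebra of $M$. So (8) follows from Kaplansky density and (7).

**No mass at infinity.** Fix $i$. Let $r\in\mathbb B(K)$ be the infimum of the projections $1_{\{k:\,k_i\notin S\}}$ over finite $S\subset\Gamma_i$. Left and right translations permute these projections. So $r$ commutes with both actions of $M_0$, as well as with $\ell^\infty(\Gamma)$ and every $w_v$. Moreover, $r$ annihilates every function in $\ell^\infty(\Gamma)$ of the form $k\mapsto c(k_i)$ with $c\in c_0(\Gamma_i)$.

Let $\mu_i$ satisfy (1) for $\Gamma_i$. For $f\in\ell^\infty(\Gamma_i)$ put
$$\tilde f(k)=\int f\,d\mu_i(k_i),\qquad T_f=r\tilde f .$$
By (1), $T_f$ commutes with the right action of $M_0$, and
$$u_g^*T_fu_g=T_{f(g\,\cdot)}\qquad(g\in\Gamma_i).$$
It also commutes with every $w_v$. Applying (8) to $T=u_g^*T_f$ and $x=u_g$ shows that the positive functional $f\mapsto\langle T_f\zeta,\zeta\rangle$ on $\ell^\infty(\Gamma_i)$ is left invariant. Since $\Gamma_i$ is nonamenable, this functional is zero. Taking $f=1$ gives $r\zeta=0$.

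**Conclusion.** For each $i$ we can therefore choose a finite $S_i\subset\Gamma_i$ with $\|1_{\{k:\,k_i\notin S_i\}}\zeta\|<1/d$. Then $1_{S_1\times\dots\times S_d}\,\zeta\ne0$, so $1_{\{g\}}\zeta\ne0$ for some $g\in\Gamma$. Lemma 3 with $\Sigma=\{e\}$ gives $A\prec_MB$. By (F4), $A$ and $B$ are unitarily conjugate. ∎

## 6. Proof of Theorem B

Put $P=\mathcal N_{qMq}(A)''$, and assume $A\not\prec_MB\rtimes\Sigma$ for all $\Sigma\in\mathcal G$. Fix a nonzero projection $z\in P'\cap qMq$.

The unital algebra $A\oplus\mathbb C(1-q)$ is amenable relative to $B$: on the corner defined by $1-q$, use any positive extension of $\tau$. Apply Proposition 2 to this algebra, to $z$, and to
$$G=\{v+t(1-q):v\in\mathcal N_{qMq}(A),\ |t|=1\}.$$
By (F4) and Lemma 3, $1_F\zeta=0$ for every small set $F$.

**Two representations.** Write $L$ and $R$ for the left and right actions of $M$ on $H$. The algebraic tensor product $\mathcal D=M\odot M^{op}\odot\mathbb CG$ has $*$-representations on $H$ and on $H\otimes\ell^2\Gamma$, given by
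$$\pi_1(x\otimes y^{op}\otimes v)=L(x)R(y)w_v,$$
$$\pi_2(x\otimes y^{op}\otimes v)=(L\otimes\mathrm{id})(\Delta(x))\,(R(y)w_v\otimes1).$$
We claim that
$$|\langle\pi_1(S)\zeta,\zeta\rangle|\le C^2\|\pi_2(S)\|\qquad(S\in\mathcal D).\tag{9}$$

Define an isometry $V:H\to H\otimes\ell^2\Gamma$ by $V\eta=\eta\otimes\mu(k)^{1/2}$ for $\eta\in H_k$. For a monomial $S=bu_g\otimes(cu_h)^{op}\otimes v$ with $b,c\in B$, and for $\eta\in H_k$,
$$(\pi_2(S)V-V\pi_1(S))\eta=\pi_1(S)\eta\otimes\bigl(\lambda_g\mu(k)^{1/2}-\mu(gkh)^{1/2}\bigr).$$
These vectors are orthogonal for different $k$. Hence
$$\|(V^*\pi_2(S)V-\pi_1(S))1_{\Gamma\setminus F}\|\le\|b\|\|c\|\sup_{k\notin F}\|g\cdot\mu(k)-\mu(gkh)\|_1^{1/2}.$$
The right side is arbitrarily close to $0$ for suitable small $F$, and $1_{\Gamma\setminus F}\zeta=\zeta$. So $\pi_1(S)\zeta=(V^*\pi_2(S)V)\zeta$. By linearity, (9) holds with constant $1$ on $M_0\odot M_0^{op}\odot\mathbb CG$.

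For general $S=\sum_lx_l\otimes y_l^{op}\otimes v_l$, put $S_n=\sum_lx_l^{(n)}\otimes(y_l^{(n)})^{op}\otimes v_l$. By (7), $\pi_1(S_n)\zeta\to\pi_1(S)\zeta$. It remains to show that $\|\pi_2(S_n)\|\le C^2\|\pi_2(S)\|$.

Give $H_k\otimes\delta_s$ the degree $(s,s^{-1}k)\in\Gamma\times\Gamma$. The image under $\pi_2$ of the monomial above sends degree $(s,t)$ to degree $(gs,th)$. So $\pi_2(S_n)$ is obtained from $\pi_2(S)$ by multiplying the block from $(s,t)$ to $(s',t')$ by
$$f_n(s's^{-1})\,f_n(t^{-1}t').$$
By the Bożejko–Fendler theorem [BO, Appendix D], each of these two kernels is a Schur multiplier of completely bounded norm $\|m_n\|_{cb}\le C$. This proves (9).

**A central state.** By (9), the formula $\pi_2(S)\mapsto\langle\pi_1(S)\zeta,\zeta\rangle$ defines a bounded unital functional on $\pi_2(\mathcal D)$. It is nonnegative on each $\pi_2(S^*S)$, so it is a state on the norm closure. Extend it to a state $\Psi$ on $\mathbb B(H\otimes\ell^2\Gamma)$.

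By (b), $\Psi$ takes the value $1$ on the unitaries $\pi_2(v\otimes(v^*)^{op}\otimes v)$, $v\in G$. It is therefore invariant under conjugation by them. Since $R(v^*)w_v\otimes1$ commutes with $L(M)\mathbin{\bar\otimes}\mathbb B(\ell^2\Gamma)$, the state $\Psi\circ(L\otimes\mathrm{id})$ on $M\mathbin{\bar\otimes}\mathbb B(\ell^2\Gamma)$ is $\Delta(G)$-central.

Under (3), left multiplication extends $\Delta$ to a $*$-homomorphism
$$\langle M,e_B\rangle\to(\bar M\otimes1)'=M\mathbin{\bar\otimes}\mathbb B(\ell^2\Gamma).$$
Composing, we get a $G$-central state on $\langle M,e_B\rangle$. Its restriction to $M$ is the normal state $x\mapsto\langle x\zeta,\zeta\rangle$. By Cauchy–Schwarz and Kaplansky density, it is $P$-central. Its density on $M$ therefore lies in $L^1(P'\cap qMq)$, and is supported under $z$.

**Normalization.** Take a maximal family of such states whose densities have orthogonal supports. It is countable, and the supports sum to $q$ because $z$ was arbitrary. A convex combination with positive weights is a $P$-central state $\psi$ with $\psi|_M=\tau(\rho\,\cdot)$, where $\rho\in L^1(P'\cap qMq)$ has support $q$.

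Put $c_n=q(\rho+1/n)^{-1/2}\in P'\cap qMq$. The functionals $\psi(c_n\cdot c_n)$ on $q\langle M,e_B\rangle q$ are positive, $P$-central and of norm at most $1$. They converge to $\tau$ on $qMq$. Any weak\* cluster point shows that $P$ is amenable relative to $B$. ∎
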